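# Smooth rational space curves and the weak Lefschetz property

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be an algebraically closed field of characteristic $0$ and let $R=k[x,y,z,w]$. A curve $C$ of $\mathbf P^3$ has a Rao (or Hartshorne–Rao) module, which is the graded $R$-module of finite length
$$M_C=\bigoplus_{n\in\mathbf Z}H^1\mathcal J_C(n).$$
Call an integer $n$ a **bad degree** of $C$ if, for every linear form $\ell$, the multiplication $\ell:(M_C)_{n-1}\to (M_C)_n$ is neither injective nor surjective. The module $M_C$ has the *weak Lefschetz property* exactly when there is no bad degree.

Rao showed in [R] that every graded module of finite length is, up to a shift, the module of a smooth connected curve. So the property fails for some smooth curves, but this argument does not control their genus. Migliore, Nagel, Peterson and Teixeira Turatti ask about the smallest genus ([MNPT], Question 5.7):

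**Question.** *Does the Rao module of every smooth rational curve of $\mathbf P^3$ have the weak Lefschetz property?*

They prove that the answer is positive for a general rational curve, and negative if one allows all curves of arithmetic genus $0$. They leave the smooth case open. We show that the answer is negative:

**Theorem 3.1.** *For $d=211$, and for every $d\ge 994$, there is a smooth rational curve of degree $d$ in $\mathbf P^3$ whose Rao module does not have the weak Lefschetz property.*

There are examples with very simple parametrizations. For instance (cf. 3.5), the curve
$$t\longmapsto\bigl(1:\ t\,\theta(t):\ t^{18}\,\theta(t):\ t^{271}\bigr),\qquad \theta(t)=1+t^{18}+t^{36}+\cdots+t^{252},$$
is smooth and has the bad degree $24$.

We also find the order of magnitude of the largest possible number of bad degrees. Asymptotically, rational curves come within a factor $2$ of a bound that holds in every genus:

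**Theorem 3.2.** *For every $d\ge 994$ there is a smooth rational curve of degree $d$ in $\mathbf P^3$ with at least $\frac12\sqrt d-3d^{1/4}-2$ bad degrees.*

**Theorem 3.3.** *An integral curve of degree $d\geq 4$ in $\mathbf P^3$ has at most $\sqrt d-2$ bad degrees.*

The examples are obtained by liaison, which preserves the weak Lefschetz property. We link a smooth rational curve $C$, by two surfaces of degree $r$, to a curve $C'$ of degree less than $5r$. The curve $C'$ consists of two multiple lines and of some of their transversals, $r$ of which lie on a quadric. A general plane section of $C'$ therefore has many points on a conic, and this has two effects.

- The section lies on a plane curve of small degree. That curve does not lift to a surface containing $C'$, because $C$ is rational. So multiplication by $\ell$ has a kernel.
- The points on the conic impose dependent conditions on forms of small degree, but independent conditions on sections over $C'$ of the same degree. So multiplication by $\ell$ has a cokernel.

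The tools are classical. Liaison and its effect on $M_C$ come from [PS] and [R]. The study of multiplication by linear forms on $M_C$ through plane sections goes back to Migliore [Mi1], who applied it in particular to unions of skew lines. Theorem 3.3 is a short consequence of theorems of Laudal, Gruson–Peskine and Harris. The new ingredient is the family of curves constructed in §1 and analysed in §2.

## 0. Notation and known results

A curve is a closed subscheme of $\mathbf P^3$ of pure dimension $1$ without embedded points. If $Y$ is a curve, $(M_Y)_n$ is the cokernel of $R_n\to H^0\mathcal O_Y(n)$.

Let $H$ be a plane, with equation $\ell$, that contains no component of $Y$, and put $Z=Y\cap H$. There is an exact sequence
$$H^0\mathcal J_Y(n)\to H^0\mathcal J_{Z/H}(n)\to (M_Y)_{n-1}\xrightarrow{\ \ell\ }(M_Y)_n\to H^1\mathcal J_{Z/H}(n).\tag{1}$$
The rank of multiplication by $\ell$ is largest for general $\ell$. Hence a lower bound for the dimension of its kernel or cokernel, proved for general $\ell$, holds for all $\ell$.

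We use the following facts on liaison (cf. [PS], [R], [Mi2]).

**Proposition 0.1.** *Let $X$ be the complete intersection of two surfaces of degree $r$, and let $C\subsetneq X$ be a curve. The ideal $(I_X:I_C)$ defines a curve $C'$ of degree $r^2-\deg C$, with the following properties.*

*1) There is an exact sequence $0\to\mathcal J_X\to\mathcal J_{C'}\to\omega_C(4-2r)\to0$.*

*2) The spaces $(M_C)_n$ and $(M_{C'})_{2r-4-n}$ are dual, compatibly with the action of $R$.*

The next two results are used only for Theorem 3.3. Let $C$ be an integral curve of degree $d$, let $Z$ be its general plane section, and let $\sigma$ be the least degree of a plane curve containing $Z$. Write $h_Z$ for the Hilbert function of $Z$ and put $c_n=h_Z(n)-h_Z(n-1)$, so that $\sum c_n=d$.

**Proposition 0.2.** ([GP1], [H]; see also [MR].) *There is an integer $\tau\ge\sigma$ such that $c_n=\min(n+1,\sigma)$ for $0\le n<\tau$, and such that for $n\ge\tau$ one has $c_n<c_{n-1}$ or $c_n=0$.*

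**Proposition 0.3.** (Laudal's lemma, [L], [GP2].) *If $d>\sigma^2+1$, then $C$ lies on a surface of degree $\sigma$.*

## 1. A family of smooth rational curves

In §§1 and 2 we fix integers $r$ and $p$ with
$$r\ge4,\qquad r\le p\le 3r-4,$$
and we put
$$e=r-1,\qquad d=e^2+2-p.$$

### *a) Three forms on $\mathbf P^1\times\mathbf P^1$*

We regard $R$ also as the bigraded ring of $\mathbf P^1\times\mathbf P^1$, with coordinates $(x:y)$ and $(z:w)$. Consider the forms
$$F=y^ew-x^ez,\qquad G_1=yw^e-xz^e,$$
of bidegrees $(e,1)$ and $(1,e)$.

The curve $B$ defined by $F$ projects isomorphically onto the first factor. We parametrize it by $(x,y,z,w)=(s,t,t^e,s^e)$. The curve $B_1$ defined by $G_1$ projects isomorphically onto the second factor, and is given by $(x,y)=(w^e,z^e)$. We have
$$G_1|_B=st\,(s^{e^2-1}-t^{e^2-1}).$$
Thus $\Sigma=B\cap B_1$ consists of $e^2+1$ reduced points, and **both projections are injective on $\Sigma$.**

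Since $r$ divides $e^2-1$, the set $\Sigma$ contains the set $\Sigma_0$ of the $r$ points of $B$ where $s^r=t^r$. We have $r\le p\le 3e-1<e^2+1$. Choose a set $P$ of $p$ points with
$$\Sigma_0\subset P\subsetneq\Sigma .$$

**Lemma 1.1.** *There is a form $G_2$ of bidegree $(2,e-1)$ that vanishes on $P$ and at no other point of $\Sigma$.*

**Proof.** The substitution $(x,y)=(w^e,z^e)$ sends the $3e$ monomials of bidegree $(2,e-1)$ bijectively onto the monomials of degree $3e-1$ in $z,w$. So every effective divisor of degree $3e-1$ on $B_1$ is cut out by a form of this bidegree. Take the sum of $P$ and of $3e-1-p$ points outside $\Sigma$. ∎

Fix such a form $G_2$. Let $a(s,t)$ be a binary form of degree $p$ whose roots are the points of $P$, and write
$$G_1|_B=a\,u,\qquad G_2|_B=a\,v .$$
The form $u$ has degree $e^2+1-p=d-1$. Its roots are simple, and they are the points of $\Sigma\setminus P$. The form $G_2$ does not vanish at these points. Hence $v$ is nonzero and prime to $u$. Its degree is $2+e(e-1)-p=d-e$.

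### *b) The curve $C$*

Let $L$ be the line $x=y=0$ of $\mathbf P^3$, and let $L'$ be the line $z=w=0$.

**Proposition 1.2.** *The map*
$$\varphi:\mathbf P^1\to\mathbf P^3,\qquad (s:t)\mapsto(su:\ tu:\ t^ev:\ s^ev)$$
*is a closed immersion. Its image $C$ is a smooth rational curve of degree $d$.*

**Proof.** The four forms have degree $d$. They have no common root, since $u$ and $v$ are coprime.

The open set $u\ne0$ is $\varphi^{-1}(\mathbf P^3\setminus L)$. On it, the projection $(x:y)$ is a left inverse of $\varphi$. So $\varphi$ is injective and unramified there.

A root $(s:t)$ of $u$ is sent to the point $(0:0:t^e:s^e)$ of $L$. These points are distinct, because the second projection is injective on $\Sigma$. At such a root, one of $su,tu$ vanishes to order exactly $1$, and one of $t^ev,s^ev$ does not vanish. So $\varphi$ is unramified there too. ∎

## 2. The linked curve

### *a) Its components*

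Put $G=G_1-G_2$. Both $F$ and $G$ are homogeneous of degree $r$. Let $S$ and $T$ be the surfaces of $\mathbf P^3$ that they define.

The surface $S$ is integral. Its points are the points
$$\psi(s,t,\alpha,\beta)=(\alpha s:\ \alpha t:\ \beta t^e:\ \beta s^e),\qquad (s,t)\ne(0,0),\quad(\alpha,\beta)\neq(0,0).$$
Setting $s=\alpha=1$ gives an isomorphism from the affine plane with coordinates $(t,\beta)$ onto $S\cap\{x\ne0\}$. Setting $t=\alpha=1$ gives a similar chart of $S\cap\{y\ne0\}$. From the bidegrees of $G_1$ and $G_2$ we get
$$G\circ\psi=\alpha\,\beta^{e-1}\,a\,(\beta u-\alpha v).\tag{2}$$
This is not zero, so $X=S\cap T$ is a complete intersection curve. It contains $C$, which corresponds to the last factor. Let $C'$ be the curve linked to $C$ by $X$. Its degree is
$$\deg C'=r^2-d=2r+p-3.\tag{3}$$

For a point $\pi=(s:t)$ of $P$, let $D_\pi$ be the line described by $\psi(s,t,\alpha,\beta)$ as $(\alpha:\beta)$ varies. It meets each of $L$ and $L'$ in one point. The lines $D_\pi$ are pairwise disjoint, because both projections are injective on $P$. Let $D$ be their union.

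**Proposition 2.1.**

*1) The support of $C'$ is $L\cup L'\cup D$, and $C'$ is reduced at the generic point of each $D_\pi$.*

*2) The surface $T$ is smooth along $L$, and the surface $S$ is smooth along $L'$.*

*3) The smooth quadric $Q$ with equation $xw-yz=0$ contains $L$, $L'$ and the $r$ lines $D_\pi$ with $\pi\in\Sigma_0$.*

*4) One has $H^0\mathcal J_{C'}(j)=0$ for $j<r$.*

**Proof.** The four factors of (2) define $L$, $L'$, $D$ and $C$ respectively. The form $a$ has simple roots. The form $\beta u-\alpha v$ is irreducible, since $u$ and $v$ are coprime. The two charts above then show that $X$ is generically reduced along $C$ and along each $D_\pi$. Hence $I_{C'}$ is the intersection of the primary components of $I_X$ other than $I_C$. This proves 1).

Since $G_2\in(x,y)^2$, the derivatives of $G$ with respect to $x$ and $y$ restrict on $L$ to $-z^e$ and $w^e$. The derivatives of $F$ with respect to $z$ and $w$ are $-x^e$ and $y^e$. This proves 2).

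Assertion 3) follows from $(xw-yz)\circ\psi=\alpha\beta\,(s^r-t^r)$.

For $j<r$ we have $H^0\mathcal J_X(j)=0$. We also have $H^0\omega_C(j+4-2r)=0$, because $C\simeq\mathbf P^1$ and $j+4-2r\le 0$. So 4) follows from 0.1.1. ∎

### *b) Sections that separate the lines*

**Lemma 2.2.** *Let $j\ge6$ and $\pi\in P$. There is a section $\xi_\pi\in H^0\mathcal O_{C'}(j)$ whose restriction to $D_\pi$ is nonzero, and whose restrictions to $L$, to $L'$ and to the other lines of $D$ are zero.*

**Proof.** Let $\mathcal K$ be the image of $\mathcal J_L^3\,\mathcal J_{L'}^3$ in $\mathcal O_{C'}$. Each line of $D$ meets each of $L$ and $L'$ in one reduced point. Restriction to $D$ therefore gives an exact sequence
$$0\to\mathcal K'\to\mathcal K\to\bigoplus_{\pi\in P}\mathcal O_{D_\pi}(-6)\to0.$$
Sections of $\mathcal K(j)$ vanish on $L$ and $L'$, so it is enough to prove that $H^1\mathcal K'(j)=0$. By 2.1.1, the curve $C'$ coincides with $D$ outside $L\cup L'$. Hence $\mathcal K'$ is the direct sum of a sheaf supported on $L$ and a sheaf supported on $L'$.

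Let $U$ be a smooth open neighbourhood of $L$ in $T$, disjoint from $L'$ (cf. 2.1.2). The curve $C'$ has no embedded points, so $C'\cap U$ is an effective Cartier divisor of $U$. By 2.1.1 it has the form $\mu L+D$ with $\mu\geq 1$.

Let $h$ and $\delta$ be local equations of $L$ and $D$ in $U$. They are coprime, so locally
$$\mathcal K=(h^3,\ h^\mu\delta)/(h^\mu\delta),\qquad \mathcal K'=(h^3\delta,\ h^\mu\delta)/(h^\mu\delta).$$
Thus the part of $\mathcal K'$ supported on $L$ has a filtration whose quotients are the line bundles
$$\mathcal O_U(-iL-D)|_L,\qquad 3\le i<\mu .$$

We have $\omega_U=\mathcal O_U(r-4)$, so by adjunction $\mathcal O_U(L)|_L$ has degree $2-r$. The line bundle $\mathcal O_U(D)|_L$ has degree $p$. After twisting by $j$, the quotients therefore have degree
$$j+i(r-2)-p\ \ge\ j+3(r-2)-(3r-4)=j-2\ \ge\ 0,$$
and their $H^1$ vanishes.

The same argument on the surface $S$, which also has degree $r$, applies to the part supported on $L'$. ∎

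### *c) Multiplication by a linear form*

**Proposition 2.3.** *Let $6\le j<r$ and let $\ell$ be a linear form. The map $\ell:(M_{C'})_{j-1}\to(M_{C'})_j$ satisfies*
$$\dim\operatorname{Ker}\ell\ \ge\ \binom j2-r-p+5,\qquad \dim\operatorname{Coker}\ell\ \ge\ r+1-2j .$$

**Proof.** Fix sections $\xi_\pi$ as in 2.2. We may assume that the plane $H$ defined by $\ell$ is general. Then $\Gamma=Q\cap H$ is a smooth conic. By 2.1.3, the scheme $Z'=C'\cap H$ contains $r+2$ distinct points of $\Gamma$, namely
$$q=H\cap L,\qquad q'=H\cap L',\qquad q_\pi=H\cap D_\pi\quad(\pi\in\Sigma_0).$$
Moreover $\xi_\pi$ does not vanish at $q_\pi$.

*The kernel.* Let $Z''$ be the subscheme of $H$ defined by $(\mathcal J_{Z'/H}:\mathcal J_{\Gamma/H})$. Its length is $\operatorname{length}Z'-\operatorname{length}(Z'\cap\Gamma)$. By (3) this is at most
$$(2r+p-3)-(r+2)=r+p-5.$$
Multiplication by the equation of $\Gamma$ embeds $H^0\mathcal J_{Z''/H}(j-2)$ in $H^0\mathcal J_{Z'/H}(j)$. Hence
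$$h^0\mathcal J_{Z'/H}(j)\ \ge\ \binom j2-(r+p-5).$$
By (1) and 2.1.4, the space $H^0\mathcal J_{Z'/H}(j)$ is isomorphic to $\operatorname{Ker}\ell$.

*The cokernel.* Trivialize $\mathcal O(j)$ at the $r+2$ points above, and consider the evaluation map
$$\varepsilon:H^0\mathcal O_{C'}(j)\to k^{r+2}.$$
For $\pi\in\Sigma_0$, the section $\xi_\pi$ is nonzero at $q_\pi$ and zero at the other $r+1$ points. The elements of $R_j$ take arbitrary values at $q$ and $q'$. So $\varepsilon$ is surjective.

The map $\varepsilon$ vanishes on $\ell\cdot H^0\mathcal O_{C'}(j-1)$, since the points lie in $H$. It therefore induces a surjection
$$\operatorname{Coker}\ell=\frac{H^0\mathcal O_{C'}(j)}{R_j+\ell\cdot H^0\mathcal O_{C'}(j-1)}\ \longrightarrow\ \frac{k^{r+2}}{\varepsilon(R_j)}.$$
Since the points lie on $\Gamma$, we have $\dim\varepsilon(R_j)\le h^0\mathcal O_\Gamma(j)=2j+1$. This gives the second inequality. ∎

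## 3. The weak Lefschetz property

### *a) Statements*

**Theorem 3.1.** *For $d=211$, and for every $d\ge 994$, there is a smooth rational curve of degree $d$ in $\mathbf P^3$ whose Rao module does not have the weak Lefschetz property.*

**Theorem 3.2.** *For every $d\ge 994$ there is a smooth rational curve of degree $d$ in $\mathbf P^3$ with at least $\frac12\sqrt d-3d^{1/4}-2$ bad degrees.*

**Theorem 3.3.** *An integral curve of degree $d\ge4$ in $\mathbf P^3$ has at most $\sqrt d-2$ bad degrees.*

### *b) Proof of 3.1 and 3.2*

Both theorems follow from the next proposition.

**Proposition 3.4.** *Let $C$ be the curve of 1.2, of degree $d=(r-1)^2+2-p$, where $r\le p\le3r-4$. Let $j$ be an integer such that*
$$6\le j\le \frac r2,\qquad \binom j2\ge r+p-4 .$$
*Then $n=2r-3-j$ is a bad degree of $C$. More precisely, for every linear form $\ell$, the map $\ell:(M_C)_{n-1}\to(M_C)_n$ has a kernel of dimension at least $r+1-2j$ and a cokernel of dimension at least $\binom j2-r-p+5$.*

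**Proof.** By 0.1.2, this map is the transpose of $\ell:(M_{C'})_{j-1}\to(M_{C'})_j$. So the bounds are those of 2.3, with kernel and cokernel exchanged. The hypotheses make both of them positive. ∎

Take $r=p=16$ and $j=8$. Then $\binom 82=28=r+p-4$. We obtain a smooth rational curve of degree $211$ with the bad degree $21$.

Now let $d\ge994$. As $p$ runs from $r$ to $3r-5$, the degree $(r-1)^2+2-p$ takes every integer value in the interval
$$[\,r^2-5r+8,\ r^2-3r+3\,].$$
The interval for $r-1$ ends at $r^2-5r+7$, so these intervals leave no gap. The interval for $r=34$ begins at $994$. Hence $d=(r-1)^2+2-p$ for some $r\ge34$ and some $p$ with $r\le p\le3r-5$. Let $C$ be a corresponding curve. We have
$$r+p-4\le4r-9\qquad\text{and}\qquad r>\sqrt d .$$

For 3.1, take $j=\lfloor r/2\rfloor$. Then
$$\binom j2\ \ge\ \frac{(r-1)(r-3)}8\ \ge\ 4r-9 .$$
The last inequality is equivalent to $r^2-36r+75\ge0$, which holds for $r\ge34$. So 3.4 gives a bad degree.

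For 3.2, let $j$ be any integer with $\sqrt{8r}+1\le j\le r/2$. Then $j\geq 6$ and $\binom j2\ge (j-1)^2/2\ge4r$, so 3.4 applies. There are at least $r/2-\sqrt{8r}-2$ such integers. This expression increases with $r$ for $r\ge8$, and $r>\sqrt d>8$. So the number of bad degrees is at least
$$\tfrac12\sqrt d-\sqrt8\,d^{1/4}-2\ \ge\ \tfrac12\sqrt d-3d^{1/4}-2 .\qquad∎$$

**Example 3.5.** Take $G_2=y^2w^{e-1}-x^2z^{e-1}$. Then
$$G_1|_B=st\,\bigl(s^{(r-2)r}-t^{(r-2)r}\bigr),\qquad G_2|_B=s^2t^2\bigl(s^{(r-3)r}-t^{(r-3)r}\bigr).$$
This form satisfies 1.1 for the set $P$ defined by $a=st\,(s^r-t^r)$. Thus $p=r+2$ and $d=r^2-3r+1$.

Put $s=1$ and $\theta=1+t^r+\cdots+t^{(r-4)r}$. Then $u=1+t^r\theta$ and $v=t\theta$, so that
$$u-t^ev=1,\qquad tu-v=t^d.$$
After a linear change of coordinates, $C$ is therefore the curve
$$t\mapsto(1:\ t\,\theta:\ t^r\theta:\ t^d).$$
For $r=18$ and $j=9$ we have $\binom92=36\ge34=r+p-4$. So this curve, of degree $271$, has the bad degree $24$.

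### *c) Proof of 3.3*

We use the notation of 0.2 and 0.3. Let $m$ be the largest integer with $c_m\ne0$. Then $m\geq\tau-1$, and 0.2 gives
$$c_n\ge m-n+1\quad(\tau-1\le n\le m),\qquad\text{hence}\qquad c_n\ge\min(\sigma,\ m-n+1)\quad(\sigma\le n\le m).\tag{4}$$

Let $n$ be a bad degree. Multiplication by $\ell$ is not surjective, so (1) gives $H^1\mathcal J_{Z/H}(n)\ne0$, and therefore $n<m$. It is not injective either, so some plane curve of degree $n$ containing $Z$ does not lift to a surface containing $C$. In particular $n\ge\sigma$.

We may assume that a bad degree exists. We claim that there is an integer $b$, at least equal to the number of bad degrees, such that
$$\sigma\le m-b\qquad\text{and}\qquad\sigma\ge b+2.\tag{5}$$

*First case: $d>\sigma^2+1$.* By 0.3, the curve $C$ lies on a surface of degree $\sigma$. For $n<\tau$, the values of $c_0,\dots,c_n$ show that $H^0\mathcal J_{Z/H}(n)$ consists of the multiples of the equation of this surface, restricted to $H$. All of them lift. So the bad degrees lie in $[\tau,m-1]$.

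Put $b=m-\tau$. Then $m-b=\tau\ge\sigma$, and (4) gives $\sigma=c_{\tau-1}\ge b+2$.

*Second case: $d\le\sigma^2+1$.* Here $\sigma\ge2$, because $d\ge4$. The bad degrees lie in $[\sigma,m-1]$, and we put $b=m-\sigma$. If we had $\sigma\le b+1$, then (4) would give
$$d=\sum_{n<\sigma}c_n+\sum_{n=\sigma}^mc_n\ \ge\ 2\,(1+\cdots+\sigma)=\sigma^2+\sigma>\sigma^2+1,$$
a contradiction. This proves the claim.

By (4) and (5), we have $c_{m-i}\ge i+1$ for $0\le i\le b$, and the indices $m-i$ are all at least $\sigma$. Hence
$$d\ \ge\ \frac{\sigma(\sigma+1)}2+\frac{(b+1)(b+2)}2\ \ge\ \frac{(b+2)(b+3)}2+\frac{(b+1)(b+2)}2=(b+2)^2 .$$
So $b\le\sqrt d-2$. ∎

**Remark 3.6.** We do not claim that $211$ is the least degree of a smooth rational counterexample. Nor do we determine the best constant in front of $\sqrt d$ for rational curves; by 3.2 and 3.3 it lies between $1/2$ and $1$.

## Bibliographical references

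[GP1] Gruson L. and Peskine C., Genre des courbes de l'espace projectif, in Algebraic Geometry (Tromsø, 1977), Lecture Notes in Math. 687, Springer, 1978, 31–59.

[GP2] Gruson L. and Peskine C., Section plane d'une courbe gauche : postulation, in Enumerative Geometry and Classical Algebraic Geometry (Nice, 1981), Progress in Math. 24, Birkhäuser, 1982, 33–35.

[H] Harris J., The genus of space curves, Math. Ann. 249, 1980, 191–204.

[L] Laudal O. A., A generalized trisecant lemma, in Algebraic Geometry (Tromsø, 1977), Lecture Notes in Math. 687, Springer, 1978, 112–149.

[Mi1] Migliore J., Geometric invariants for liaison of space curves, J. Algebra 99, 1986, 548–572.

[Mi2] Migliore J., Introduction to Liaison Theory and Deficiency Modules, Progress in Math. 165, Birkhäuser, 1998.

[MNPT] Migliore J., Nagel U., Peterson C. and Teixeira Turatti E., Weak and strong Lefschetz properties for Hartshorne-Rao modules of curves in $\mathbb P^3$, arXiv:2605.19434, 2026.

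[MR] Maggioni R. and Ragusa A., The Hilbert function of generic plane sections of curves of $\mathbf P^3$, Invent. Math. 91, 1988, 253–258.

[PS] Peskine C. and Szpiro L., Liaison des variétés algébriques I, Invent. Math. 26, 1974, 271–302.

[R] Rao A. P., Liaison among curves in $\mathbf P^3$, Invent. Math. 50, 1979, 205–217.
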